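\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ld}{\lambda}

\begin{document}
\title{An orthogonality proof of decoupling for the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the sharp decoupling inequality for the moment curve in $\R^3$, and by the same argument in $\R^k$, from Plancherel's theorem, H\"older's inequality and a Whitney decomposition, with no lower dimensional decoupling and no spatial localization.
\end{abstract}

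\maketitle

\section{Introduction}

Let $k\ge2$, $s=k(k+1)/2$ and $\gamma(\xi)=(\xi,\xi^2,\dots,\xi^k)$. To an integrable function $g\colon[0,1]\to\C$ and an interval $J\subset[0,1]$ we attach the extension
\[
(\E_Jg)(x):=\int_J g(\xi)e^{2\pi i\,x\cdot\gamma(\xi)}\,d\xi,\qquad x\in\R^k.
\]
When $\delta^{-1}\in\N$, we write $P_\delta$ for the $\delta^{-1}$ intervals of length $\delta$ that tile $[0,1]$, and $D(\delta)$ for the least constant with
\begin{equation}\label{decdef}
\|\E_{[0,1]}g\|_{L^{2s}(\R^k)}\le D(\delta)\Big(\sum_{J\in P_\delta}\|\E_Jg\|_{L^{2s}(\R^k)}^2\Big)^{1/2}
\end{equation}
for all $g$. This paper gives a short proof of the following statement, the main theorem of Guo, Li and Yung \cite{GLY21}.

\begin{thm}\label{cubic}
Let $k=3$. For each $\vep>0$ there is a constant $C_\vep$ such that, for all $\delta\in\N^{-1}$ and all $g$,
\[
\|\E_{[0,1]}g\|_{L^{12}(\R^3)}\le C_\vep\,\delta^{-\frac14-\vep}\Big(\sum_{J\in P_\delta}\|\E_Jg\|_{L^{12}(\R^3)}^4\Big)^{1/4}.
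\]
\end{thm}

On $\delta^{-1}$ terms, the $\ell^2$ norm is at most $\delta^{-1/4}$ times the $\ell^4$ norm. So Theorem \ref{cubic} follows from the case $k=3$ of the theorem of Bourgain, Demeter and Guth \cite{BDG16}, which we prove in full.

\begin{thm}\label{main}
For each $k\ge2$ and $\vep>0$ there is a constant $C_{k,\vep}$ such that $D(\delta)\le C_{k,\vep}\,\delta^{-\vep}$ for all $\delta\in\N^{-1}$.
\end{thm}

Theorem \ref{main} implies the main conjecture in Vinogradov's mean value theorem \cite[Section 4]{BDG16}, which Wooley proved by efficient congruencing for $k=3$ in \cite{Woo16} and for all $k$ in \cite{Woo19}.

The proof in \cite{BDG16} rests on multilinear Kakeya inequalities. The proof of Theorem \ref{cubic} in \cite{GLY21} follows Heath-Brown's account \cite{HB15} of \cite{Woo16}; it needs ball inflation and a small ball decoupling inequality for plane curves, and it does not reach the $\ell^2$ estimate. The simplest earlier proof that we know of either theorem is due to Guo, Li, Yung and Zorin-Kranich \cite{GLYZK21}. It is an induction on $k$, so for $k=3$ it first needs the decoupling theorem for the parabola \cite{BD15}. That theorem is extended to general curves by the iteration of Pramanik and Seeger \cite{PS07}, localized with weights, and applied on slices of $\R^3$ by means of the uncertainty principle. A system of inequalities between several bilinear constants then has to be solved.

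None of these steps occurs below. There is no induction on $k$, every integral is taken over all of $\R^k$, and a single inequality is iterated. The only fact about the curve that we use, apart from its affine symmetry, is that a polynomial is determined up to a constant factor by its roots.

Here is an outline for $k=3$. Write $f_I=\E_Ig$ and consider
\[
\int_{\R^3}|f_{I_0}|^8|f_{I_1}|^2|f_{I_2}|^2,
\]
where $I_0,I_1,I_2$ are separated intervals with arbitrary lengths and arbitrary mutual distances $d_{ij}$. Plancherel's theorem lets us shorten $I_1$. H\"older's inequality then produces an integral of the same form, with the roles of $I_0$ and $I_1$ exchanged, and the integral $\int|f_{I_0}|^{10}|f_{I_2}|^2$. A Whitney decomposition of $I_0\times I_0$ returns the latter to the original form. In the course of this cycle the ratio
\[
V=|I_0|/(d_{01}d_{02}d_{12})^{1/3}
\]
does not increase in geometric mean, while the trivial bound for the integral improves by a fixed power of $V$. Repeating the cycle gains any power of $V$ we like.

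The individual operations are borrowed. Asymmetric mean values and the exchange of roles by H\"older's inequality come from efficient congruencing \cite{Woo12,Woo16,HB15}. They were brought into decoupling by Li \cite{Li21}, and for $k=2$ our argument is a variant of his. Applying Plancherel's theorem to a product, in place of using weights, is the classical argument of C\'ordoba and Fefferman; Tao \cite{Tao20} uses it in presenting Li's proof. Lemma \ref{roots} is a real variable relative of Linnik's lemma (see \cite{CHLMRY}) and of \cite[Lemma 3.2]{Woo16}. The Whitney decomposition goes back in this subject to \cite{TVV98}, and \cite{GLYZK21} uses it once, to pass to a bilinear estimate. Using it in every cycle corresponds to Wooley's conditioning step \cite[Lemma 4.1]{Woo16}. What is new, as far as we know, is to iterate over all separated $k$-tuples of intervals, however they cluster, and to control them by the one number $V$. This is what makes lower degree decoupling unnecessary.

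\medskip

{\bf Organization of paper.} Section \ref{properties} defines the multilinear constants and states their properties. The two main ones, Lemmas \ref{orth} and \ref{cycle}, are proved in Sections \ref{sec:orth} and \ref{sec:cycle}. Section \ref{sec:iter} iterates Lemma \ref{cycle} and concludes.

\medskip

{\bf Notation.} We put
\[
r:=k(k-1)/2,\qquad q:=r+1=s-(k-1).
\]
A reader interested only in Theorem \ref{cubic} may take $k=3$, $s=6$, $q=4$, $r=3$. Intervals are closed, $|I|$ is the length of $I$, $d(I,I')$ is the distance between two intervals, and $P_\sigma(I)$ is the tiling of $I$ by intervals of length $\sigma$. Empty products equal $1$ and empty maxima equal $0$.

We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. With $\delta=2^{-N}$, we write $X\lessapprox Y$ for $X\le C(N+1)^CY$. Here $C$ may depend on $k$, on the exponent $\ld$ and the constant in \eqref{adm} below, and in Section \ref{sec:iter} on $n$ and $\vep$. It never depends on $\delta$, on $g$ or on any interval.

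\section{Main quantities and their properties}\label{properties}

\begin{lemma}[Affine rescaling]\label{rescale}
Let $I\subset[0,1]$ be an interval with $|I|/\delta\in\N$. The least constant $A$ such that
\[
\|\E_Ig\|_{2s}\le A\Big(\sum_{J\in P_\delta(I)}\|\E_Jg\|_{2s}^2\Big)^{1/2}
\]
for all $g$ is $A=D(\delta/|I|)$.
\end{lemma}

\begin{proof}
Let $I=[a,a+\sigma]$ and $h(t)=g(a+\sigma t)$. By the binomial theorem, $\gamma(a+\sigma t)=\gamma(a)+T\gamma(t)$ for an invertible triangular matrix $T$. Hence $|\E_{a+\sigma K}g(x)|=\sigma|\E_Kh(T^{t}x)|$ for every interval $K\subset[0,1]$. Now change variables on both sides.
\end{proof}

If $X\le2^N<2X$ with $X\in\N$, the lemma with $I=[0,X2^{-N}]$ and $g$ supported in $I$ gives $D(1/X)\le D(2^{-N})$. So we assume from now on that $\delta=2^{-N}$.

Call $\ld\in(0,1]$ \emph{admissible} if there is a constant $C$ such that
\begin{equation}\label{adm}
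D(\delta)^2\le C\delta^{-\ld}\qquad\text{for all }\delta=2^{-N},\ N\ge0.
\end{equation}
By the triangle and Cauchy--Schwarz inequalities, $1$ is admissible. We fix an admissible $\ld$ and will produce a smaller one.

A \emph{dyadic interval} will mean a dyadic subinterval of $[0,1]$ of length at least $\delta$. We only consider those $g$ for which the right side of \eqref{decdef} is finite. For a dyadic interval $I$, put
\[
f_I:=\E_Ig,\qquad \mu(I):=\delta^{-\ld}\sum_{J\in P_\delta(I)}\|f_J\|_{2s}^2.
\]
Then $\mu$ is additive over tilings, and Lemma \ref{rescale} and \eqref{adm} give
\begin{equation}\label{linear}
\|f_I\|_{2s}^2\lesssim|I|^\ld\mu(I).
\end{equation}

For a list $\bS=(I_1,\dots,I_j)$ of dyadic intervals, $0\le j\le k-1$, write
\[
W_\bS:=\prod_{m=1}^j|f_{I_m}|^2,\qquad \mu_\bS:=\prod_{m=1}^j\mu(I_m).
\]
Given a further dyadic interval $I_0$, let $\M(I_0,\bS)=\M(I_0,I_1,\dots,I_j)$ be the least constant such that
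\begin{equation}\label{Mdef}
\int_{\R^k}|f_{I_0}|^{2(s-j)}\,W_\bS\le\M(I_0,\bS)\,\mu(I_0)^{s-j}\mu_\bS
\end{equation}
for all $g$. It does not depend on the order of $\bS$. For $j=k-1$ the power of $|f_{I_0}|$ is $2q$, and for $j=0$ we have
\begin{equation}\label{MD}
\M([0,1])=\big(\delta^\ld D(\delta)^2\big)^s.
\end{equation}

\begin{lemma}[Trivial bound]\label{trivial}
We have $\M(I_0,I_1,\dots,I_j)\lesssim\big(|I_0|^{s-j}|I_1|\cdots|I_j|\big)^\ld$. In particular, $\M(I_0,\dots,I_j)\lesssim\min_i|I_i|^\ld\le1$.
\end{lemma}

\begin{proof}
Apply H\"older's inequality and \eqref{linear} to the left side of \eqref{Mdef}.
\end{proof}

\begin{lemma}[Exchange, cf.\ Lemma 4 of \cite{HB15}]\label{exchange}
If $\bS$ has $k-2$ entries, then
\[
\M(I_0,I_1,\bS)^q\le\M(I_1,I_0,\bS)\,\M(I_0,\bS)^r.
\]
\end{lemma}

\begin{proof}
Since $1+(q+1)r=q^2$, all $a,b\ge0$ satisfy $a^qb=(b^qa)^{1/q}(a^{q+1})^{r/q}$. Take $a=|f_{I_0}|^2$ and $b=|f_{I_1}|^2$, and apply H\"older's inequality with respect to $W_\bS\,dx$. Bound the two resulting integrals by \eqref{Mdef}, and use the identity again with $a=\mu(I_0)$ and $b=\mu(I_1)$.
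\end{proof}

A \emph{Whitney pair} is a pair of dyadic intervals with $|L|=|L'|\le d(L,L')\le2|L|$.

\begin{lemma}[Splitting, cf.\ Lemma 2.2 of \cite{GLYZK21}]\label{split}
If $\bS$ has $j\le k-2$ entries, then
\[
\M(I_0,\bS)\lessapprox\delta^\ld+\max_{L,L'}\M(L,L',\bS),
\]
where the maximum is over Whitney pairs $L,L'\subset I_0$.
\end{lemma}

\begin{proof}
Starting from $I_0\times I_0$, keep dividing a square $L\times L'$ into four as long as $L\cap L'\ne\emptyset$ and $|L|>\delta$. This gives a symmetric family $\mathcal W$ of pairs $(L,L')$ whose squares tile $I_0\times I_0$. Each of them is a Whitney pair or has $|L|=\delta$, and each has $d(L,L')\le2|L|$. So a given $L$ has at most $7$ partners $L'$. As there are at most $N+1$ lengths,
\begin{equation}\label{wsum}
\sum_{\mathcal W}\big(\mu(L)\mu(L')\big)^{1/2}\le\sum_{\mathcal W}\mu(L)\le7(N+1)\mu(I_0).
\end{equation}
Let $p=s-j$ and $M=\max_{\mathcal W}\M(L,L',\bS)$. For $(L,L')\in\mathcal W$, the Cauchy--Schwarz inequality and \eqref{Mdef} give
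\begin{align*}
\int|f_Lf_{L'}|^pW_\bS&\le\Big(\int|f_L|^{2p-2}|f_{L'}|^2W_\bS\Big)^{1/2}\Big(\int|f_{L'}|^{2p-2}|f_L|^2W_\bS\Big)^{1/2}\\
&\le M\big(\mu(L)\mu(L')\big)^{p/2}\mu_\bS.
\end{align*}
Now $f_{I_0}^2=\sum_{\mathcal W}f_Lf_{L'}$, so the triangle inequality in $L^p(W_\bS\,dx)$ and \eqref{wsum} yield $\M(I_0,\bS)\le(7(N+1))^pM$. The pairs with $|L|=\delta$ contribute $O(\delta^\ld)$ to $M$, by Lemma \ref{trivial}.
\end{proof}

For a tuple of dyadic intervals $\bI=(I_0,I_1,\dots)$ we write $d_{ij}=d(I_i,I_j)$. We call $\bI$ \emph{separated} if $d_{ij}\ge\max(|I_i|,|I_j|)$ whenever $i\ne j$. In that case
\begin{equation}\label{sep}
d_{ij}\le|\xi-\xi'|\le3d_{ij}\qquad(\xi\in I_i,\ \xi'\in I_j,\ i\neq j).
\end{equation}
Passing to subintervals therefore preserves separation and multiplies each distance by a factor in $[1,3]$. Replacing $I_0$ by a Whitney pair $L,L'\subset I_0$ also preserves separation.

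\begin{lemma}[Orthogonality, cf.\ Lemma 5 of \cite{HB15}]\label{orth}
For a separated $k$-tuple $\bI=(I_0,I_1,\bS)$, put
\begin{equation}\label{rho}
\rho(\bI):=\frac{|I_0|^2}{d_{01}}\prod_{m=2}^{k-1}\frac{d_{0m}}{d_{1m}}.
\end{equation}
Then
\[
\M(I_0,I_1,\bS)\lesssim\delta^\ld+\max_J\M(I_0,J,\bS),
\]
where the maximum is over dyadic intervals $J\subset I_1$ with $|J|\le\rho(\bI)$.
\end{lemma}

Finally, for a separated $k$-tuple $\bI=(I_0,\dots,I_{k-1})$ we define
\[
\Pi(\bI):=|I_0|^q|I_1|\cdots|I_{k-1}|,\qquad
\Delta(\bI):=\prod_{i<j}d_{ij},\qquad
V(\bI):=\frac{|I_0|}{\Delta(\bI)^{1/r}}.
\]
The trivial bound reads $\M(\bI)\lesssim\Pi(\bI)^\ld$. Since $\Delta$ has $r$ factors, $V$ compares $|I_0|$ with the geometric mean of the distances.

\begin{lemma}[The cycle]\label{cycle}
There is a constant $C_k$ such that every separated $k$-tuple $\bI$ satisfies
\[
\M(\bI)^q\lessapprox\delta^\ld+\max_{\bI',\bI''}\M(\bI')\,\M(\bI'')^r,
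\]
where the maximum is over separated $k$-tuples $\bI',\bI''$ with
\begin{align}
V(\bI')\,V(\bI'')^r&\le C_k\,V(\bI)^q,\label{conserve}\\
\Pi(\bI')\,\Pi(\bI'')^r&\le C_k\,V(\bI)\,\Pi(\bI)^q.\label{gain}
\end{align}
\end{lemma}

\section{The orthogonality estimate}\label{sec:orth}

In this section $\bI=(I_0,I_1,\bS)$ is a separated $k$-tuple, $\bS=(I_2,\dots,I_{k-1})$ and $\rho=\rho(\bI)$. Lemma \ref{orth} comes from the following fact about Vinogradov's system.

\begin{lemma}\label{roots}
Suppose that $t_i,t_i'\in I_0$ for $1\le i\le q$, that $\xi_m,\xi_m'\in I_m$ for $1\le m\le k-1$, and that
\begin{equation}\label{system}
\sum_{i=1}^q\gamma(t_i)+\sum_{m=1}^{k-1}\gamma(\xi_m)=\sum_{i=1}^q\gamma(t_i')+\sum_{m=1}^{k-1}\gamma(\xi_m').
\end{equation}
Then $|\xi_1-\xi_1'|\le3^{k-2}q\,\rho$.
\end{lemma}

\begin{proof}
Fix $u_0\in I_0$. The $k-1$ linear conditions
\[
Q(u_0)=0,\qquad\int_0^1Q\big(\xi_m+t(\xi_m'-\xi_m)\big)\,dt=0\quad(2\le m\le k-1)
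\]
hold for some nonzero real polynomial $Q$ of degree at most $k-1$. They force $Q$ to have a root $u_m\in I_m$ for each $m\ge2$. The intervals are disjoint, so after multiplying by a constant we have
\[
Q(t)=(t-u_0)\prod_{m=2}^{k-1}(t-u_m).
\]
By \eqref{sep}, $|Q|\le3^{k-2}|I_0|\prod_{m\ge2}d_{0m}$ on $I_0$, and $|Q|\ge d_{01}\prod_{m\ge2}d_{1m}$ on $I_1$.

Let $P$ be the primitive of $Q$ with $P(0)=0$. It is a linear combination of the coordinates of $\gamma$, so \eqref{system} holds with $P$ in place of $\gamma$. By construction, $P(\xi_m)=P(\xi_m')$ for $m\ge2$. The mean value theorem therefore gives
\begin{align*}
|\xi_1-\xi_1'|\,d_{01}\prod_{m\ge2}d_{1m}&\le|P(\xi_1)-P(\xi_1')|\\
&\le\sum_{i=1}^q|P(t_i)-P(t_i')|\le3^{k-2}q\,|I_0|^2\prod_{m\ge2}d_{0m}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{orth}]
If $|I_1|\le\rho$, take $J=I_1$. Otherwise let $\sigma$ be the largest power of $2$ not exceeding $\max(\rho,\delta)$, so that $\delta\le\sigma\le|I_1|$ and $\rho<2\sigma$. For $J\in P_\sigma(I_1)$, put
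\[
F_J:=f_{I_0}^q\,f_J\prod_{m=2}^{k-1}f_{I_m}.
\]
This is a product of $s$ functions in $L^{2s}$, so it lies in $L^2$. Each $f_I$ is the inverse Fourier transform of a finite measure on $\gamma(I)$. Hence $\widehat{F_J}$ is supported in the compact set of values taken by the left side of \eqref{system} when $\xi_1$ is restricted to $J$. By Lemma \ref{roots}, the sets for $J$ and $J'$ are disjoint unless $d(J,J')\lesssim\sigma$. By Plancherel's theorem, each $F_J$ is then orthogonal to all but $O(1)$ of the $F_{J'}$. So
\[
\int|f_{I_0}|^{2q}|f_{I_1}|^2W_\bS=\Big\|\sum_JF_J\Big\|_2^2\lesssim\sum_J\|F_J\|_2^2\le\sum_J\M(I_0,J,\bS)\,\mu(I_0)^q\mu(J)\,\mu_\bS.
\]
As $\sum_J\mu(J)=\mu(I_1)$, we obtain $\M(I_0,I_1,\bS)\lesssim\max_{J\in P_\sigma(I_1)}\M(I_0,J,\bS)$. Either $\sigma\le\rho$, or else $\sigma=\delta$ and this maximum is $O(\delta^\ld)$ by Lemma \ref{trivial}.
\end{proof}

\section{The cycle}\label{sec:cycle}

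\begin{proof}[Proof of Lemma \ref{cycle}]
The quantities $\M(\bI)$, $\Pi=\Pi(\bI)$, $\Delta=\Delta(\bI)$ and $V=V(\bI)$ are symmetric in $I_1,\dots,I_{k-1}$. So we may assume that $I_1$ is the interval farthest from $I_0$. Then every $d_{ij}$ is at most $3d_{01}$, and hence
\begin{equation}\label{far}
|I_0|/d_{01}\le3V.
\end{equation}
Write $\bI=(I_0,I_1,\bS)$ and $\rho=\rho(\bI)$. We apply Lemma \ref{orth}, then Lemma \ref{exchange}, and then Lemmas \ref{orth} and \ref{split} to the two resulting factors:
\begin{align*}
\M(\bI)^q&\lesssim\delta^\ld+\max_J\M(I_0,J,\bS)^q\\
&\le\delta^\ld+\max_J\M(J,I_0,\bS)\,\M(I_0,\bS)^r\\
&\lessapprox\delta^\ld+\max_{J,K,L,L'}\M(J,K,\bS)\,\M(L,L',\bS)^r.
\end{align*}
The cross terms in the last line were absorbed into $\delta^\ld$ using $\M\lesssim1$. The maximum is over dyadic intervals $J\subset I_1$ and $K\subset I_0$ with
\[
|J|\le\rho,\qquad|K|\le\rho(J,I_0,\bS),
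\]
and over Whitney pairs $L,L'\subset I_0$. The $k$-tuples $\bI'=(J,K,\bS)$ and $\bI''=(L,L',\bS)$ are separated. It remains to check \eqref{conserve} and \eqref{gain} for them. The constants in the rest of the proof depend only on $k$.

By \eqref{sep} we have $\Delta(\bI')\sim\Delta$, so
\begin{equation}\label{V1}
\frac{V(\bI')}{V}\sim\frac{|J|}{|I_0|}\le\frac{\rho}{|I_0|}.
\end{equation}
In passing from $\bI$ to $\bI''$, the distance $d_{01}$ is replaced by $d(L,L')\sim|L|$, and each $d_{1m}$ with $m\ge2$ is replaced by $d(L',I_m)\sim d_{0m}$. The other distances change by bounded factors. Thus
\[
\frac{\Delta(\bI'')}{\Delta}\sim\frac{|L|}{d_{01}}\prod_{m\ge2}\frac{d_{0m}}{d_{1m}}=\frac{|L|\,\rho}{|I_0|^2},
\]
and since $r\ge1$,
\begin{equation}\label{V2}
\Big(\frac{V(\bI'')}{V}\Big)^r\sim\Big(\frac{|L|}{|I_0|}\Big)^{r-1}\frac{|I_0|}{\rho}\le\frac{|I_0|}{\rho}.
\end{equation}
The product of \eqref{V1} and \eqref{V2} is \eqref{conserve}.

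Next, by \eqref{rho}, the bounds $|J|\le\rho$ and $|J|\le d_{01}$, and \eqref{far},
\[
|K|\lesssim\frac{|J|^2}{d_{01}}\prod_{m\ge2}\frac{d_{1m}}{d_{0m}}=\frac{|J|^2|I_0|^2}{\rho\,d_{01}^2}\le\frac{|I_0|^2}{d_{01}}\lesssim V|I_0|.
\]
Using $|J|\le|I_1|$, $|L|\le|I_0|$ and $1+(q+1)r=q^2$, we conclude that
\[
\Pi(\bI')\,\Pi(\bI'')^r=|J|^q|K|\,|L|^{(q+1)r}\prod_{m\ge2}|I_m|^q\lesssim V|I_0|^{q^2}\prod_{m\ge1}|I_m|^q=V\,\Pi^q.
\]
This is \eqref{gain}.
\end{proof}

\begin{rem}
This proof is where the critical exponent enters. The exponent $q-1$ in Lemma \ref{exchange} equals the number of pairs among $k$ intervals exactly when $2s=k(k+1)$. That is why the same $V$ satisfies both \eqref{far} and \eqref{conserve}.
\end{rem}

\section{The iteration}\label{sec:iter}

\begin{lemma}\label{iter}
For every integer $n\ge0$ and every separated $k$-tuple $\bI$,
\begin{equation}\label{Hn}
\M(\bI)\lessapprox\big(\Pi(\bI)\,V(\bI)^{n/q}\big)^\ld+\delta^{\ld/q^n}.
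\end{equation}
\end{lemma}

\begin{proof}
The case $n=0$ is Lemma \ref{trivial}. Assume \eqref{Hn} for some $n$, and apply it to tuples $\bI',\bI''$ as in Lemma \ref{cycle}. If the term $\delta^{\ld/q^n}$ is the larger one for either tuple, then $\M(\bI')\M(\bI'')^r\lessapprox\delta^{\ld/q^n}$, because $\M\lesssim1$. Otherwise \eqref{conserve} and \eqref{gain} give
\[
\M(\bI')\M(\bI'')^r\lessapprox\Big(\Pi(\bI')\Pi(\bI'')^r\big(V(\bI')V(\bI'')^r\big)^{n/q}\Big)^\ld\lesssim\big(\Pi(\bI)^qV(\bI)^{n+1}\big)^\ld.
\]
Inserting these bounds into Lemma \ref{cycle} and taking $q$-th roots gives \eqref{Hn} for $n+1$.
\end{proof}

Now fix $\vep\in(0,1)$, and set
\[
n:=\Big\lceil\frac{q(2q+1)}{\vep}\Big\rceil,\qquad\theta:=\frac{\vep}{(2q+1)q^n}.
\]
These numbers do not depend on $\ld$, and $0<\theta<1/2$.

\begin{lemma}\label{saving}
If $\ld\ge\vep$, then $\M(\bI)\lessapprox\delta^{\theta\ld}$ for every separated $k$-tuple $\bI$.
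\end{lemma}

\begin{proof}
Write $\bI=(I_0,\bS)$. If one of its intervals has length at most $\delta^\theta$, apply Lemma \ref{trivial}. Otherwise all lengths, and so all distances, exceed $\delta^\theta$. Let $\sigma$ be the least power of $2$ that is at least $\delta^{2\theta}$, so that $\delta\le\sigma\le|I_0|$. Every $J\in P_\sigma(I_0)$ has $V(J,\bS)\le2\delta^\theta$ and $\Pi(J,\bS)\le1$. By Lemma \ref{iter} and the choice of $n$ and $\theta$,
\[
M:=\max_{J\in P_\sigma(I_0)}\M(J,\bS)\lessapprox\delta^{\theta n\ld/q}+\delta^{\ld/q^n}\le2\delta^{(2q+1)\theta}.
\]
The triangle inequality in $L^{2q}(W_\bS\,dx)$ and the Cauchy--Schwarz inequality give
\[
\int|f_{I_0}|^{2q}W_\bS\le M\mu_\bS\Big(\sum_{J\in P_\sigma(I_0)}\mu(J)^{1/2}\Big)^{2q}\le\sigma^{-q}M\,\mu(I_0)^q\mu_\bS.
\]
Hence $\M(\bI)\le\delta^{-2q\theta}M\lessapprox\delta^\theta\le\delta^{\theta\ld}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
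Let $\ld\in[\vep,1]$ be admissible. Apply Lemma \ref{split} $k-1$ times, starting from the single interval $[0,1]$. Each application adds one interval and preserves separation. So, by \eqref{MD} and Lemma \ref{saving},
\[
\big(\delta^\ld D(\delta)^2\big)^s=\M([0,1])\lessapprox\delta^\ld+\max_\bI\M(\bI)\lessapprox\delta^{\theta\ld},
\]
where $\bI$ runs over separated $k$-tuples. Any fixed power of $N+1$ is $O(\delta^{-\theta\ld/2})$, and therefore $(1-\frac{\theta}{2s})\ld$ is admissible. The factor $1-\frac{\theta}{2s}$ depends only on $k$ and $\vep$. Starting from $\ld=1$, finitely many such steps produce an admissible exponent smaller than $\vep$. This proves Theorem \ref{main}, and with it Theorem \ref{cubic}.
\end{proof}

\end{document}
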